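# Commitment in Dynamic Barter Exchange: Greedy Is Asymptotically Optimal for Three-Way Cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

**Problem Definition:** A barter platform, such as a kidney exchange, can carry out an exchange at once or hold it back to thicken the market. We ask which policy minimizes waiting time when one agent arrives per period and each agent wants each other agent's item independently with small probability $p$.

**Academic/Practical Relevance:** Anderson, Ashlagi, Gamarnik and Kanoria (2017) settled this question for two-way exchanges. With three-way exchanges, they showed that greedy is within a constant factor of the best *monotone* policy. To our knowledge, whether greedy is optimal has remained open.

**Methodology:** We bound the value of a new arrival by a deterministic function of market thickness that holds under every policy. The function discounts the agents who could already be committed to an exchange, and we count those agents with a linear program.

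**Results:** With two- and three-way exchanges, the optimal waiting time over all online policies is $(\sqrt{\ln(3/2)}+o(1))\,p^{-3/2}$, and greedy attains it. Greedy remains asymptotically optimal if agents abandon without warning. With cycles of length up to $k$, the optimum has order $p^{-k/(k-1)}$, and greedy is within a factor $1+O(1/k)$ of any clairvoyant policy.

**Managerial Implications:** Three-way exchange has increasing returns to thickness, but the gain never pays for the delay needed to obtain it. Batching on the time scale of a typical wait is strictly worse than greedy.

## 1. Introduction

In a barter market, agents trade along cycles in which each member gives an item and receives one. Kidney exchange is the leading example. Cycles are kept short because the surgeries must be coordinated, and allowing three-way as well as two-way cycles brings substantial gains (Roth et al. 2007).

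Agents arrive over time, so the platform must also decide when to commit to an exchange. Committing early ends the wait of the agents involved. Committing late keeps them available for other combinations. In the following, we review what is known about this trade-off and then describe our results.

### 1.1 Background on Dynamic Barter Exchange

Anderson et al. (2017) introduced the benchmark model, in which compatibility is independent with probability $p$ and the platform minimizes average waiting time. A *greedy* policy carries out an exchange whenever one is available. For two-way exchanges, they proved that greedy waits $(\ln 2+o(1))p^{-2}$ and that this is asymptotically optimal.

For three-way exchanges, they proved that greedy waits $O(p^{-3/2})$. They also proved a lower bound of order $p^{-3/2}$ for monotone policies, a class that restricts how decisions respond to deleting compatibilities. These results do not determine the optimal constant, and they do not cover all policies.

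Two features make three-way exchange harder. First, a new agent needs a compatible *pair* of waiting agents, so the chance of a match initially grows quadratically in the pool size. A platform might profit from letting the pool rise and fall. Second, compatibilities inside the pool matter, and the platform influences them by choosing whom to remove. This leads to our question:

*When three-way exchanges are allowed, can any policy wait a constant factor less than greedy?*

### 1.2 Our Contributions

We show that the answer is no. Our approach resembles the framework that Lo et al. (2020) developed for volunteer platforms. They split a market into committed matches and a spot market, replace random compatibility by a deterministic function of spot-market thickness, and find that the myopically optimal level of commitment is extreme. We study a market in which the policy is arbitrary and the committed part must be inferred from the compatibility graph.

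**Characterizing the Matching Function:** We measure the exchanges that a platform is holding back by the fractional packing number of three-cycles in its pool. Each held cycle keeps three agents waiting, but it adds at most two agents to the thickness that is useful to the next arrival (Lemma 1 and Proposition 2).

**Characterizing the Optimal Policy:** We prove that greedy waits at most $(\sqrt{\ln(3/2)}+o(1))p^{-3/2}$ (Theorem 1), and that no online policy does asymptotically better (Theorem 2). The lower bound includes a penalty for every held cycle, which shows that batching is strictly suboptimal (Corollary 1). Greedy remains asymptotically optimal with impatient agents (Theorem 4).

**Bounding the Value of Longer Cycles:** For every maximum cycle length $k$, we determine the order of the optimal waiting time and give an explicit approximation factor for greedy that tends to one as $k$ grows (Theorem 3). We do not prove exact optimality for $k\ge4$, and we do not treat chains started by altruistic donors.

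### 1.3 Related Literature

The model and the question are due to Anderson et al. (2017), as is the steady-state balance heuristic that predicts the performance of greedy. Our contribution is to prove that prediction as an upper bound and to show that it cannot be improved. The matching function of Lo et al. (2020) builds on the analysis of greedy matching in random graphs by Mastin and Jaillet (2013).

Akbarpour et al. (2020) study two-way exchange with departures. They find that waiting has little value unless the platform knows who is about to leave. Theorem 4 is an asymptotically exact three-way counterpart for a platform without that information. Ashlagi et al. (2019) study pools containing hard- and easy-to-match agents. Kerimov et al. (2024) use linear programming to analyze multi-way matching among finitely many types. Our program is instead defined on the realized graph. The passage from a drift inequality to a cost bound is the standard verification argument of average-cost dynamic programming (Puterman 1994).

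## 2. Model

Section 2.1 describes the market and approximates the probability that an arrival can be matched. Section 2.2 states the platform's problem.

### 2.1 Model Dynamics

Fix a maximum cycle length $k\ge3$. Asymptotic notation refers to $p\to0$ with $k$ fixed, and is uniform over periods and policies.

**Arrivals and Compatibility:** Agent $t$ arrives in period $t=1,2,\dots$. For each ordered pair of distinct agents, the arc $a\to b$ is present independently with probability $p$. A $j$-cycle is a directed cycle on $j$ agents.

**Platform's Decision:** The pool starts empty. In each period, the platform sees the arcs between the new agent and the waiting agents. It then removes any collection of vertex-disjoint cycles of length at most $k$. Let $\mathcal W_t$ be the remaining pool and let $n_t=|\mathcal W_t|$.

An *online* policy is any randomized, history-dependent rule. A *clairvoyant* policy may also see all future arcs. A *greedy* policy removes a longest available cycle of length at most $k$ whenever one exists, with ties broken arbitrarily. Under greedy, every available cycle contains the new agent.

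**Market Thickness:** Define

$$N=p^{-k/(k-1)},\qquad f(y)=1-e^{-y^{k-1}},\qquad L=\lceil p^{-3}\rceil .$$

A typical pool of $yN$ agents offers an arrival about $y^{k-1}$ cycles of length $k$. This suggests a matching probability of $f(y)$.

The actual pool is selected by the policy, so we need an estimate that holds for every possible pool. Call the agents $t-L+1,\dots,t$ *young* at time $t$, and call earlier agents *old*. Let $\mathcal F_t$ be generated by the arcs among the first $t$ agents and the policy's own randomness. For $S\subseteq\{1,\dots,t\}$, let $\phi(S)$ be the probability, given $\mathcal F_t$, that agent $t+1$ forms a $k$-cycle with members of $S$.

**Proposition 1 (Uniform Approximation of the Matching Probability).** *Fix $y,\epsilon>0$. For small enough $p$ and every $t$, the following holds with probability at least $1-e^{-N}$: every set $S$ of at least $yN$ young agents has $\phi(S)\ge f(y)-\epsilon$.*

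The proof is in Appendix A.

### 2.2 Platform Optimization Problem

The platform minimizes the long-run average pool size. Since one agent arrives per period, this is the average waiting time by Little's law. Write $\Sigma_T=\sum_{t=1}^T n_t$ and

$$\underline C=\liminf_{T\to\infty}\frac{\mathbb E\Sigma_T}{T},\qquad \overline C=\limsup_{T\to\infty}\frac{\mathbb E\Sigma_T}{T}.$$

Our upper bounds apply to $\overline C$ and our lower bounds to $\underline C$.

## 3. Main Results

We analyze greedy in Section 3.1. In Sections 3.2 and 3.3 we prove that it is asymptotically optimal for $k=3$. Section 3.4 treats longer cycles.

### 3.1 Performance of the Greedy Policy

Under greedy, a pool of size $yN$ gains one agent per period and loses about $kf(y)$. These rates balance at

$$g_k=\Big(\ln\frac{k}{k-1}\Big)^{1/(k-1)} .$$

**Theorem 1 (Waiting Time under Greedy).** *For every $k\ge3$, every greedy policy has $\overline C\le(g_k+o(1))N$.*

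To prove Theorem 1, we first show that greedy almost never keeps an old agent. Proposition 1 then gives a negative drift above $g_kN$. The details are in Appendix B.1.

### 3.2 Characterizing the Matching Function When Cycles Are Held

In this subsection and the next, $k=3$. Thus $N=p^{-3/2}$ and $f(y)=1-e^{-y^2}$, and we write $g=g_3=0.63676\ldots$

For a set $S$ of agents, let $\nu(S)$ be the largest total weight that can be placed on the 3-cycles in $S$ so that each agent carries weight at most one. By linear programming duality,

$$\nu(S)=\min\Big\{\sum_{a\in S}\pi_a:\ \pi\in[0,1]^S,\ \ \sum_{a\in C}\pi_a\ge1\text{ for every 3-cycle }C\subseteq S\Big\}.\tag{1}$$

We regard $3\nu(S)$ agents as already committed and define the size of the spot market to be

$$Z(S)=|S|-3\nu(S)\in[0,|S|].$$

Given prices $\pi\in[0,1]^S$, let $\Gamma(S,\pi)$ be the largest value of $(1-\pi_a)(1-\pi_b)$ over the cycles $t+1\to a\to b\to t+1$ with $a,b\in S$. If there is no such cycle, set $\Gamma(S,\pi)=0$.

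**Lemma 1 (Evolution of the Spot Market).** *Let $S\subseteq\{1,\dots,t\}$.*

1. *Removing a 3-cycle from $S$ does not decrease $Z(S)$.*
2. *Removing one agent from $S$ decreases $Z(S)$ by at most one.*
3. *If $\pi$ is optimal in (1), then $Z(S\cup\{t+1\})\ge Z(S)+1-3\Gamma(S,\pi)$.*

By the first part, the platform gets no further credit for carrying out a three-way exchange. All progress occurs at arrivals, and the next result bounds its rate.

**Proposition 2 (Matching Function with Held Cycles).** *Fix $K,\epsilon>0$. For small enough $p$ and every $t$, the following holds with probability at least $1-e^{-N}$: for every set $S$ of at most $KN$ young agents and every $\pi\in[0,1]^S$,*

$$\mathbb E[\Gamma(S,\pi)\mid\mathcal F_t]\le f\Big(\frac{|S|-\sum_a\pi_a}{N}\Big)+\epsilon .$$

With optimal prices, the effective thickness is $|S|-\nu(S)=Z(S)+2\nu(S)$, whereas the waiting cost is $Z(S)+3\nu(S)$. Both results are proved in Appendix B.2.

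### 3.3 Optimal Policy for Three-Way Exchange

The function $f$ is strictly convex near $g$. A pool that fluctuates around $gN$ therefore offers more matching opportunities than a steady pool with the same mean, and Jensen's inequality points the wrong way. However, the platform can raise the pool above its greedy level only by holding cycles, and only two of every three agents so held add to effective thickness. We show that this loss outweighs the gain from convexity.

Let $\mathcal Y_t$ be the set of young agents in $\mathcal W_t$, and let

$$\underline\nu=\liminf_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\mathbb E\,\nu(\mathcal Y_t).$$

**Theorem 2 (Optimal Policy for Three-Way Exchange).** *For $k=3$, every online policy satisfies*

$$\underline C\ge(1-o(1))\big(gN+0.1\,\underline\nu\big).$$

*Hence the optimal waiting time is $(\sqrt{\ln(3/2)}+o(1))\,p^{-3/2}$, and every greedy policy attains it.*

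The proof uses a relative value function for the spot market. Define

$$s(z)=\frac{3f(z)-1}{z-g},\qquad \bar s(z)=\max_{0\le x\le z}s(x),\qquad h(z)=\int_0^z\frac{dx}{\bar s(x)},\tag{2}$$

where $s(g)=3f'(g)$. The next lemma says that, at every state, the current cost plus the drift of $h$ is at least the greedy cost.

**Lemma 2 (Holding Cycles Does Not Pay).** *The derivative $h'$ is Lipschitz and takes values in $(0,g]$. For all $z,r\ge0$,*

$$z+3r+h'(z)\big(1-3f(z+2r)\big)\ge g+0.1\,r .$$

We prove Lemma 2 in Appendix B.3. In Appendix B.4, we apply it along the trajectory of an arbitrary policy and show that two-way exchanges and old agents contribute negligible errors.

The penalty term in Theorem 2 has the following consequence, proved in Appendix B.5.

**Corollary 1 (Batching Is Strictly Suboptimal).** *Fix $b>0$. For $k=3$, any online policy that removes cycles only once every $\lceil bN\rceil$ periods has*

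$$\underline C\ge\Big(g+\frac{b^3}{480}e^{-3b^2/4}-o(1)\Big)N.$$

### 3.4 Approximately Optimal Policy for Longer Cycles

For $k\ge4$, the analogue of Lemma 2 fails when $z$ is small. A counting argument nevertheless gives a bound for every $k$, and it applies even to policies that know the future.

**Theorem 3 (Approximate Optimality for Every Cycle Length).** *For every $k\ge3$, every clairvoyant policy satisfies $\underline C\ge(w_k-o(1))N$, where*

$$w_k=\Big(1-\frac1k\Big)k^{-1/(k-1)} .$$

*Hence the optimal waiting time is $\Theta(p^{-k/(k-1)})$, and the asymptotic approximation factor of greedy is at most*

$$\frac{g_k}{w_k}\le\Big(\frac{k}{k-1}\Big)^{k/(k-1)}=1+O(1/k).$$

The ratio $g_k/w_k$ is below $1.40$ for $k=4$, below $1.29$ for $k=5$, and below $1.12$ for $k=10$. To prove the theorem, we show that the random graph is unlikely to contain any schedule of exchanges with a smaller pool (Appendix B.6).

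## 4. Extensions

We now let agents be impatient. Take $k=3$ and fix $\lambda>0$. At the start of each period, every waiting agent abandons independently with probability $\lambda/N$, and the platform receives no warning.

The expected number of abandonments in period $t+1$ is $\lambda\,\mathbb E n_t/N$. Minimizing the average pool size is therefore the same as minimizing the fraction of agents lost. Let $\hat g\in(0,g)$ be the solution of $3f(\hat g)+\lambda\hat g=1$.

**Theorem 4 (Optimal Policy with Impatient Agents).** *Every greedy policy has $\overline C\le(\hat g+o(1))N$, and every online policy has $\underline C\ge(\hat g-o(1))N$. Hence greedy asymptotically minimizes the fraction of agents lost, and the minimum is $\lambda\hat g+o(1)$.*

Abandonment also destroys held cycles, and the prices in (1) account for this. The proof is in Appendix C.

## 5. Conclusion

In the homogeneous model of three-way barter, immediate commitment is asymptotically optimal among all online policies. Increasing returns to thickness do not overturn this conclusion, because agents held in available cycles cost more in waiting than they contribute to future matches. Two questions remain: whether greedy is asymptotically optimal for each $k\ge4$, and what the optimal constant is when exchanges proceed through chains.

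## Appendix A. Omitted Details from Section 2

We use two standard inequalities (Alon and Spencer 2016). Let $A_1,\dots,A_M$ be sets of arcs, and let $B_i$ be the event that all arcs of $A_i$ are present.

- **Harris:** $\Pr(\text{no }B_i\text{ occurs})\ge\prod_i(1-\Pr B_i)$.
- **Janson:** $\Pr(\text{no }B_i\text{ occurs})\le e^{-\mu+\Delta/2}$. Here $\mu=\sum_i\Pr B_i$, and $\Delta$ is the sum of $\Pr(B_i\cap B_j)$ over ordered pairs $i\ne j$ with $A_i\cap A_j\neq\emptyset$.

### A.1 Proof of Proposition 1

Since $\phi$ is increasing in $S$, it suffices to consider sets of size $n=\lceil yN\rceil$. Put $d=np$ and $m=\lceil n\sqrt d\,\rceil$. Then $d=\Theta(p^{-1/(k-1)})$ and $pd^{k-1}=O(1)$.

Fix $S$ and introduce $m$ test agents with fresh arcs to and from $S$. The probability that no test agent forms a $k$-cycle with members of $S$ is $\mathbb E(1-\phi(S))^m$. We apply Janson's inequality to the potential $k$-cycles that contain exactly one test agent. Here

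$$\mu=m\,n(n-1)\cdots(n-k+2)\,p^k=m\,(y^{k-1}+o(1)).$$

Fix one such cycle. Another cycle that shares exactly $j$ of its arcs, where $1\le j\le k-1$, shares at least $j+1$ of its vertices. It therefore has at most $k-j-1$ other vertices, at most one of which is a test agent. There are $O((m/n)\,n^{k-j-1})$ such cycles, and each needs $k-j$ further arcs. Thus

$$\Delta/\mu=O\big((m/n)\,p\,d^{k-2}\big)=O(d^{-1/2})=o(1).$$

It follows that $\mathbb E(1-\phi(S))^m\le\exp(-m(y^{k-1}-o(1)))$. By Markov's inequality,

$$\Pr\big(1-\phi(S)>e^{-y^{k-1}}+\epsilon\big)\le e^{-cm}$$

for some $c=c(y,\epsilon,k)>0$. There are at most $L^n$ choices of $S$. Since $n\ln L=o(m)$ and $N=o(m)$, a union bound completes the proof. ∎

## Appendix B. Omitted Details from Section 3

### B.1 Proof of Theorem 1

Say that an arrival *joins* if it forms no cycle of length at most $k$ with the pool. Let $q_t$ be the probability, given $\mathcal F_t$, that agent $t+1$ joins. The pool grows by one if the arrival joins, and shrinks by at least one otherwise.

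**Step 1: A crude bound on the pool.** For $a\in\mathcal W_t$, let $E_a$ be the event that agent $t+1$ forms a 2-cycle with $a$ and forms no cycle of length at most $k$ with $\mathcal W_t\setminus\{a\}$. These two requirements involve disjoint sets of new arcs, so

$$\Pr(E_a\mid\mathcal F_t)\ge p^2q_t.\tag{3}$$

On $E_a$, greedy removes $a$. The events $E_a$ are disjoint, so $1-q_t\ge n_tp^2q_t$. In particular, $q_t\le1/4$ whenever $n_t\ge3/p^2$. Therefore

$$\mathbb E[2^{n_{t+1}}\mid\mathcal F_t]\le\tfrac78\,2^{n_t}+2\cdot2^{3/p^2}.$$

By induction,

$$\mathbb E\,2^{n_t}\le16\cdot2^{3/p^2},\qquad\text{and hence}\qquad \mathbb E n_t^2=O(p^{-4}).\tag{4}$$

**Step 2: Old agents are rare.** Fix an agent $a$, and let $J_\ell$ be the number of agents who join in periods $a+1,\dots,a+\ell$. By (3), the process

$$\mathbf 1\{a\in\mathcal W_{a+\ell}\}\,(1+p^2)^{J_\ell},\qquad \ell\ge0,$$

is a supermartingale that starts at a value of at most one. Also $0\le n_{a+\ell}\le n_a+J_\ell-(\ell-J_\ell)$, so $J_\ell\ge\ell/4$ whenever $n_a\le\ell/2$. Using (4),

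$$\Pr(a\in\mathcal W_{a+\ell})\le16\cdot2^{3/p^2-\ell/2}+(1+p^2)^{-\ell/4}.$$

Summing over $\ell\ge L$ shows that $\mathcal W_t$ contains an old agent with probability $e^{-\Omega(1/p)}$.

**Step 3: Drift.** Fix $y>g_k$, and choose $\epsilon>0$ so that $\theta=k(f(y)-\epsilon)-1$ is positive. Let $\mathcal G_t$ be the event that $\mathcal W_t$ has no old agent and that the conclusion of Proposition 1 holds. Its complement has probability $e^{-\Omega(1/p)}$.

On $\mathcal G_t\cap\{n_t\ge yN\}$,

$$\mathbb E[n_{t+1}-n_t\mid\mathcal F_t]\le1-k\phi(\mathcal W_t)\le-\theta.$$

Put $X_t=(n_t-yN)^+$. Since $-k\le n_{t+1}-n_t\le1$,

$$\mathbb EX_{t+1}^2-\mathbb EX_t^2\le-2\theta\,\mathbb EX_t+2(1+\theta)\,\mathbb E[X_t\mathbf 1_{\mathcal G_t^c}]+k^2.\tag{5}$$

The middle term is $o(1)$ by (4) and the Cauchy–Schwarz inequality. Summing over $t$ shows that the long-run average of $\mathbb EX_t$ is $O(1)$. Thus $\overline C\le yN+O(1)$. As $y>g_k$ was arbitrary, the theorem follows. ∎

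### B.2 Proofs of Lemma 1 and Proposition 2

**Lemma 1.** If $C\subseteq S$ is a 3-cycle, then $\nu(S)\ge\nu(S\setminus C)+1$. This gives part 1. Part 2 holds because removing an agent cannot increase $\nu$.

For part 3, extend $\pi$ by setting $\pi_{t+1}=\Gamma(S,\pi)$. Since $(1-\pi_a)(1-\pi_b)\ge1-\pi_a-\pi_b$, the extended prices are feasible in (1) for $S\cup\{t+1\}$. Hence $\nu$ increases by at most $\Gamma(S,\pi)$. ∎

**Proposition 2.** Let $e(S)$ be the number of arcs inside $S$. For a fixed $S$ with $|S|\le KN$, this is binomial with mean at most $p|S|^2\le K^2pN^2$. By the Chernoff bound,

$$e(S)\le p|S|^2+\tfrac{\epsilon}{2}\,pN^2\tag{6}$$

fails with probability $e^{-\Omega(pN^2)}=e^{-\Omega(N/\sqrt p)}$. There are at most $(L+1)^{KN}=e^{O(N\ln(1/p))}$ such sets of young agents. So (6) holds for all of them with probability at least $1-e^{-N}$. We work on this event.

Fix $S$ and $\pi$. Put $u=(|S|-\sum_a\pi_a)/N$, and put $c_{ab}=(1-\pi_a)(1-\pi_b)$ for each arc $a\to b$ inside $S$. Form a random subset $S'$ by keeping each $a\in S$ independently with probability $1-\pi_a$. Averaging (6) over $S'$ gives

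$$\sum_{a\to b}c_{ab}=\mathbb E\,e(S')\le p\,(u^2N^2+KN)+\tfrac\epsilon2\,pN^2.\tag{7}$$

For $x\in[0,1]$, let $e_x$ be the number of arcs with $c_{ab}>x$. Agent $t+1$ completes each such arc to a cycle with probability $p^2$. Harris's inequality gives $\Pr(\Gamma>x\mid\mathcal F_t)\le1-(1-p^2)^{e_x}$. Integrating over $x$ and applying Jensen's inequality,

$$\mathbb E[\Gamma\mid\mathcal F_t]\le1-(1-p^2)^{\int_0^1e_x\,dx}=1-(1-p^2)^{\sum c_{ab}}.$$

Since $p^3N^2=1$ and $u\le K$, inequality (7) bounds the right side by $1-e^{-u^2-\epsilon}\le f(u)+\epsilon$ for small $p$. ∎

### B.3 Proof of Lemma 2

We have $s(z)=3\int_0^1f'(g+x(z-g))\,dx$, and $f''$ is bounded. Hence $s$ and $\bar s$ are Lipschitz. Since $\bar s\ge s(0)=1/g$, the function $h'=1/\bar s$ is Lipschitz and lies in $(0,g]$.

**The case $r=0$.** The function $f$ is convex on $[0,1/\sqrt2]$, which contains $[0,g]$. So $s$ is increasing on $[0,g]$, and $\bar s=s$ there. For $z>g$ we have $s(z)\le\bar s(z)$. In both cases,

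$$z+h'(z)(1-3f(z))=z+\frac{s(z)}{\bar s(z)}(g-z)\ge g.\tag{8}$$

**Two bounds on the slope of $f$.** For $u\ge z\ge0$, we claim that

$$f(u)-f(z)\le\begin{cases}0.858\,(u-z)&\text{always},\\[2pt] 0.75\,(u-z)&\text{if }z\le0.1.\end{cases}\tag{9}$$

The first bound holds because $\max f'=\sqrt{2/e}<0.858$. For the second, let $z\le0.1$ and consider three ranges of $u$.

- If $u\le0.65$, then $f(u)-f(z)\le u^2-z^2\le0.75(u-z)$.
- If $0.65\le u\le0.71$, then $f(u)\le f(0.71)<0.4<0.75(u-0.1)$.
- On $[0.71,\infty)$ the function $f$ is concave, so it lies below its tangent at $1$. Thus $f(u)\le(2/e)u+1-3/e\le0.75(u-0.1)$.

This proves (9).

**The general case.** For every $z$, we have $\bar s(z)\ge1/g>1.57$. For $z\ge0.1$, using $f(0.1)\le0.01$,

$$\bar s(z)\ge s(0.1)\ge\frac{0.97}{0.537}>1.8 .$$

Now $3(0.75)<1.45(1.57)$ and $3(0.858)<1.45(1.8)$. So (9) gives

$$3h'(z)\big(f(u)-f(z)\big)\le1.45\,(u-z)\qquad\text{for all }u\ge z\ge0.$$

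Take $u=z+2r$ and combine this with (8):

$$z+3r+h'(z)\big(1-3f(z+2r)\big)\ge g+3r-2.9r=g+0.1r.\qquad∎$$

### B.4 Proof of Theorem 2

Extend $h$ to negative arguments with slope $g$, and define

$$V_t=N\,h\big(Z(\mathcal Y_t)/N\big).$$

Then $V_0=0$ and $0\le V_t\le gL$. We split period $t+1$ into the arrival and the removals. Let $\mathcal Y_t^+=\mathcal Y_t\cup\{t+1\}$ and $V_t^+=Nh(Z(\mathcal Y_t^+)/N)$.

**Step 1: The arrival.** Put

$$y=|\mathcal Y_t|/N,\qquad r=\nu(\mathcal Y_t)/N,\qquad z=y-3r.$$

Let $\pi$ be optimal in (1) for $\mathcal Y_t$, and let $\xi=1-3\Gamma(\mathcal Y_t,\pi)\in[-2,1]$. Since $h$ is increasing and $h'$ is Lipschitz, part 3 of Lemma 1 gives

$$V_t^+-V_t\ge N\big(h(z+\xi/N)-h(z)\big)\ge h'(z)\,\xi-O(\xi^2/N).\tag{10}$$

The middle expression is also at least $-2g$.

Fix $\epsilon>0$, and apply Proposition 2 with $K=2$. If $y\le2$ and the conclusion of that proposition holds, then

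$$\mathbb E[\xi\mid\mathcal F_t]\ge1-3f(z+2r)-3\epsilon.$$

Lemma 2 and the bound $3g<2$ now yield

$$y+\mathbb E[V_t^+-V_t\mid\mathcal F_t]\ge g+0.1r-2\epsilon-O(1/N).\tag{11}$$

If $y>2$, then (11) holds directly, because $r\le y/3$ and $y-2g\ge g+y/30$. The remaining event has probability at most $e^{-N}$, and on it (11) is violated by at most a constant. Since $y\le n_t/N$,

$$\mathbb E[V_t^+-V_t]\ge g-2\epsilon-o(1)+\frac{0.1\,\mathbb E\nu(\mathcal Y_t)-\mathbb En_t}{N}.\tag{12}$$

**Step 2: The removals.** An agent of $\mathcal Y_t^+$ is absent from $\mathcal Y_{t+1}$ for one of four reasons:

- (a) it is removed in a 3-cycle contained in $\mathcal Y_t^+$;
- (b) it is removed in a 2-cycle;
- (c) it is removed in a 3-cycle that contains an agent who is old at time $t$;
- (d) it is still waiting but has become old.

Let $D_{t+1}$ count the agents of types (b)–(d). Apply part 1 of Lemma 1 to the cycles of type (a), and then part 2 to the remaining agents. This gives

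$$V_{t+1}\ge V_t^+-gD_{t+1}.\tag{13}$$

Every agent who becomes old while waiting by time $T$ contributes at least $L$ to $\Sigma_T$. There are therefore at most $\Sigma_T/L$ such agents, and each accounts for at most three removals of types (c) and (d).

The later member of any executed 2-cycle formed that cycle with a waiting agent on arrival. The expected number of such arrivals by time $T$ is at most $p^2\,\mathbb E\Sigma_T$. Hence

$$\sum_{t=1}^T\mathbb ED_t\le\Big(\frac3L+2p^2\Big)\mathbb E\Sigma_T=O(\sqrt p)\,\frac{\mathbb E\Sigma_T}{N}.\tag{14}$$

**Step 3: Summation.** Sum (12) and (13) over $t=0,\dots,T-1$, and use (14) and $V_T\le gL$:

$$\big(1+O(\sqrt p)\big)\,\mathbb E\Sigma_T\ge TN\big(g-2\epsilon-o(1)\big)+0.1\sum_{t=0}^{T-1}\mathbb E\nu(\mathcal Y_t)-gLN .$$

Divide by $T$ and let $T\to\infty$. Since $\epsilon$ was arbitrary, the lower bound follows. Theorem 1 shows that greedy attains it. ∎

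### B.5 Proof of Corollary 1

Let $m=\lfloor\lceil bN\rceil/2\rfloor$. In at least half of all periods in the long run, the last $m$ arrivals are all young and waiting. They span $m(m-1)(m-2)/3$ potential 3-cycles, each present with probability $p^3$.

Condition on one of these cycles being present. At most $3m^2+1$ other potential cycles share one or three vertices with it, and each needs three further arcs. At most $6m$ share exactly two vertices, and each needs at least two further arcs. By Harris's inequality, none of them is present with probability at least

$$(1-p^3)^{3m^2+1}(1-p^2)^{6m}=e^{-3b^2/4}+o(1).$$

Cycles that meet no other cycle are pairwise disjoint. So in these periods,

$$\mathbb E\nu(\mathcal Y_t)\ge\Big(\frac{b^3}{24}e^{-3b^2/4}-o(1)\Big)N.$$

Thus $\underline\nu\ge\big(\tfrac{b^3}{48}e^{-3b^2/4}-o(1)\big)N$, and Theorem 2 gives the claim. ∎

### B.6 Proof of Theorem 3

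Fix $T$, and put $\alpha=1-1/k$ and $x=w_kN$. A *schedule* is a family of disjoint potential cycles of length at most $k$ on the first $T$ agents.

**Step 1: Encoding a schedule.** Give period $t$ type $j\in\{2,\dots,k\}$ if agent $t$ is the last member of a $j$-cycle in the schedule, and type $0$ otherwise. Let $z_t$ count the agents among the first $t$ that are not on a scheduled cycle whose members have all arrived. Then $z_0=0$. A period of type $0$ raises $z$ by one, and a period of type $j$ lowers it by $j-1$.

Let $\mathcal D$ be the multiset formed by the levels $z_{t-1},z_{t-1}-1,\dots,z_t+1$ over all periods of nonzero type. Put

$$Q=\frac1x\sum_{\ell\in\mathcal D}\ell .$$

The type sequence determines $z$ and $\mathcal D$. A feasible type sequence corresponds to $\prod_{\ell\in\mathcal D}\ell$ schedules, since each cycle is specified by an ordered choice of its earlier members.

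Every downward crossing of a level is preceded by its own upward crossing. So the sum of $z_t$ over periods of type $0$ is at least $xQ$. Every other period contributes at most $k-1$ levels to $\mathcal D$, each at most $z_t+k$. Therefore

$$\sum_{t=1}^Tz_t\ge xQ+\frac{xQ}{k-1}-kT=\frac{xQ}{\alpha}-kT.\tag{15}$$

**Step 2: A first moment.** Let $U$ be the sum of

$$\exp\big(-Q+\alpha(T-z_T)\big)\,\alpha^{z_T}$$

over all schedules whose arcs are present. Note that $T-z_T$ is the total length of the scheduled cycles, and that $\ell e^{-\ell/x}\le x/e$.

The expected contribution of a type sequence is thus at most a product with one factor per period. The factor is $\alpha$ for type $0$, and for type $j$ it is

$$\Big(\frac{x}{e\alpha}\Big)^{j-1}p^j\,e^{\alpha j}.$$

For $j=k$ this equals $(w_k/\alpha)^{k-1}=1/k$. For $j<k$ it is $O(p^{(k-j)/(k-1)})=o(1)$. Summing over type sequences,

$$\mathbb EU\le\big(\alpha+1/k+o(1)\big)^T=(1+o(1))^T .$$

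**Step 3: The policy's schedule.** The cycles that a policy removes by time $T$ form a schedule whose arcs are present. It has $z_t\le n_t$ for all $t\le T$, and its term is at most $U$. Take logarithms and apply Jensen's inequality, using $\alpha+\ln(1/\alpha)\le2$:

$$\mathbb EQ\ge(\alpha-o(1))T-2\,\mathbb En_T .$$

By (15),

$$\mathbb E\Sigma_T\ge(1-o(1))\,xT-\frac{2x}{\alpha}\,\mathbb En_T-kT .$$

The pool grows by at most one per period, so $\Sigma_T\ge n_T^2/2$. If $\underline C$ is finite, then along a subsequence attaining it we have $\mathbb En_T/T\to0$. Hence $\underline C\ge(1-o(1))x-k=(w_k-o(1))N$.

Finally, $\ln\frac{k}{k-1}\le\frac1{k-1}$ gives

$$\frac{g_k}{w_k}=\frac{k}{k-1}\Big(k\ln\frac{k}{k-1}\Big)^{1/(k-1)}\le\Big(\frac{k}{k-1}\Big)^{k/(k-1)}.\qquad∎$$

## Appendix C. Omitted Details from Section 4

### C.1 Proof of Theorem 4

Enlarge $\mathcal F_t$ to include the abandonments through period $t$. Propositions 1 and 2 concern only the arcs, so they are unchanged.

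**Upper bound.** An agent is still present $\ell$ periods after arriving with probability at most $(1-\lambda/N)^\ell$. The pool size is dominated by a sum of independent indicators with total mean at most $N/\lambda$. Therefore $\mathbb En_t^2=O(N^2)$, and the pool contains an old agent with probability at most $(N/\lambda)e^{-\lambda L/N}$. These facts replace Steps 1 and 2 of Appendix B.1.

Fix $y>y'>\hat g$, and choose $\epsilon>0$ with $\lambda y+3(f(y')-\epsilon)>1$. If $n_t\ge yN$, then at least $y'N$ agents survive the next abandonment step with probability $1-O(1/N)$. This follows from Markov's inequality applied to any $\lceil yN\rceil$ of them.

Define $\mathcal G_t$ using Proposition 1 at $y'$. On $\mathcal G_t\cap\{n_t\ge yN\}$, the drift of $n_t$ is at most

$$1-\lambda y-3\big(f(y')-\epsilon\big)+o(1),$$

which is bounded above by a negative constant. Also $\mathbb E(n_{t+1}-n_t)^2=O(1+\mathbb En_t^2/N^2)=O(1)$. So (5) holds with $O(1)$ in place of $k^2$, and $\overline C\le yN+O(1)$.

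**The value function.** Redefine

$$s(z)=\frac{3f(z)+\lambda z-1}{z-\hat g},$$

and define $\bar s$ and $h$ from it as in (2), extending $h$ to negative arguments with slope $\hat g$. As before, $h'$ is Lipschitz and lies in $(0,\hat g]$. The function $3f(z)+\lambda z$ is convex on $[0,\hat g]$, so the argument for (8) gives

$$z+h'(z)\big(1-\lambda z-3f(z)\big)\ge\hat g .$$

For every $z$, we have $\bar s(z)\ge1/\hat g>1.57$. We claim that $\bar s(z)\ge1.72$ for $z\ge0.1$.

- If $\hat g\le0.58$, then $\bar s(z)\ge1/\hat g>1.72$.
- If $\hat g>0.58$, then $\lambda\le(1-3f(0.58))/0.58\le0.25$. Hence $s(0.1)\ge(1-0.03-0.025)/0.537>1.72$.

By (9), it follows that $3h'(z)(f(u)-f(z))\le1.5(u-z)$ for all $u\ge z\ge0$. Therefore, for all $z,r\ge0$,

$$z+3r+h'(z)\big(1-\lambda z-3f(z+2r)\big)\ge\hat g.\tag{16}$$

**Lower bound.** Define $V_t$, $y$, $r$, $z$ and $\pi$ as in Appendix B.4, using the new $h$. Let $A\subseteq\mathcal Y_t$ be the agents who abandon in period $t+1$, and set $\mathcal Y_t^+=(\mathcal Y_t\setminus A)\cup\{t+1\}$.

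Restrict $\pi$ to $\mathcal Y_t\setminus A$, and give the arrival the price $\Gamma(\mathcal Y_t,\pi)$. These prices are feasible in (1) for $\mathcal Y_t^+$. Hence $Z(\mathcal Y_t^+)\ge Z(\mathcal Y_t)+\xi$, where

$$\xi=1-|A|+3\sum_{a\in A}\pi_a-3\Gamma(\mathcal Y_t,\pi).$$

Each agent abandons with probability $\lambda/N$, so

$$\mathbb E\Big[|A|-3\sum_{a\in A}\pi_a\ \Big|\ \mathcal F_t\Big]=\lambda z .$$

Let $K=3\hat g/(1-\lambda\hat g)$, which is positive and finite because $\lambda\hat g<1$. If $y\le K$, then $\mathbb E[\xi^2\mid\mathcal F_t]=O(1)$. Outside an event of probability $e^{-N}$, inequality (10), Proposition 2 and (16) then give

$$y+\mathbb E[V_t^+-V_t\mid\mathcal F_t]\ge\hat g-2\epsilon-O(1/N).$$

On the exceptional event, this inequality is violated by at most a constant. If $y>K$, it holds directly, because $\xi\ge-2-|A|$ and $y-\hat g(2+\lambda y)\ge\hat g$.

The bounds (13) and (14) on removals are unchanged. Summing as in Step 3 of Appendix B.4 gives $\underline C\ge(\hat g-o(1))N$. ∎
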